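\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{booktabs}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bt}{\mathbf t}
\newcommand{\cA}{\mathcal A}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ques}[thm]{Question}

\title[Spectral golden-mean measures]
{On the classification of spectral golden-mean measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that the self-similar measure generated by two maps with ratios
$r$ and $r^2$ and weights $p$ and $1-p$ is spectral if and only if
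$r=p=(\sqrt5-1)/2$, in which case it is uniform on an interval.
No separation or arithmetic condition is imposed. This establishes a
conjecture of Mao and Wu for all pairs of ratios $(r,r^2)$; they had
treated $r=1/2$. More generally, we classify the spectral measures among
all non-overlapping golden-mean measures on $\R^d$, with an arbitrary
translation at each level. On the line, each of them is uniform on a
lattice tile and has only one spectrum up to translation. The proof does
not locate the zeros of the Fourier transform. Instead, a spectrum turns the
cylinders into a tiling of the identity operator by projections, and we
show that this tiling must follow the golden rotation. For arbitrary
ratios, we show that a spectral two-map self-similar measure has no
overlap, and we settle the absolutely continuous case.
\end{abstract}

\maketitle

\section{Introduction}
Put $e_\lambda(x)=e^{2\pi i\lambda\cdot x}$, and let $\mu$ be a Borel
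probability measure on $\R^d$. When $L^2(\mu)$ has an orthonormal basis of
the form $\{e_\lambda:\lambda\in\Lambda\}$, one says that $\mu$ is
{\it spectral}, with {\it spectrum} $\Lambda$. The subject began with
Fuglede \cite{Fug74}, who conjectured that the uniform measure on a set is
spectral exactly when the set is a translational tile. The conjecture is
false in general \cite{Tao04}, but true for convex bodies \cite{LM22}.

Singular continuous examples were discovered by Jorgensen and Pedersen
\cite{JP98}, and much is now known about self-similar measures with a
single contraction ratio. Dai \cite{Dai12} proved that a Bernoulli
convolution is spectral precisely when its ratio is the reciprocal of an
even integer. For sufficient conditions with general digits see
\cite{DHLai19,LW02}, and for necessary conditions on the weights and the
ratio see \cite{DC21,Lu26}. In that setting the Fourier transform is an
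infinite product, and its zeros can be read off from the factors. This
information is lost as soon as two different ratios occur.

The basic case consists of two maps $f_i(x)=r_ix+d_i$ on $\R$, with
$r_1,r_2\in(0,1)$ and with distinct fixed points. Given $p\in(0,1)$, put
$q=1-p$, and let $\mu_p$ be the probability measure determined \cite{Hut81} by
\begin{equation}\label{eq:ss}
  \mu_p=p\,f_1\mu_p+q\,f_2\mu_p ,
\end{equation}
where $f\mu=\mu\circ f^{-1}$. Its {\it similarity dimension} is
\[
  s(\mu_p)=\frac{p\log p+q\log q}{p\log r_1+q\log r_2}.
\]
Deciding when $\mu_p$ is spectral for $r_1\ne r_2$ is a folklore problem,
recorded in \cite[Question 1.1]{MW26a}. Mao and Wu
\cite[Conjecture 6.1]{MW26b} conjectured that this never happens if
$r_1+r_2<1$. They proved it for $(r_1,r_2)=(1/2,1/4)$ with any $p$, and
for $(1/2,1/3)$ with $1/3\le p\le5/6$. They also showed that, under strong
separation and logarithmic commensurability, spectrality forces the natural
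weights; see \cite{HKTW18} for an earlier conditional result. We begin by
removing the need for a separation hypothesis.

\begin{thm}\label{thm:overlap}
If $\mu_p$ is spectral, then $f_1\mu_p$ and $f_2\mu_p$ are mutually
singular, and $s(\mu_p)\le1$. Moreover:
\begin{enumerate}
\item[\textup{(1)}] if $\log r_1/\log r_2\in\mathbb Q$, then
$p=r_1^s$ and $q=r_2^s$ with $s=s(\mu_p)$, and $r_1+r_2\le1$;
\item[\textup{(2)}] if $\mu_p$ is absolutely continuous, then $p=r_1$ and
$q=r_2$, so that $\mu_p$ is uniform on an interval.
\end{enumerate}
\end{thm}

For equal ratios, related no-overlap results appear in \cite{DC21,WT26}.
The difficult case is that of a singular measure with natural weights.
Our main result decides it whenever one ratio is the square of the other,
and is the counterpart of Dai's theorem for this family.

\begin{thm}\label{thm:main}
Let $r_1=r$ and $r_2=r^2$, where $0<r<1$, and let $0<p<1$. Then $\mu_p$ is
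spectral if and only if
\[
  r=p=\gamma:=\frac{\sqrt5-1}{2}.
\]
In particular, the conjecture of Mao and Wu holds whenever $r_2=r_1^2$.
\end{thm}

The proof for $r=1/2$ in \cite{MW26b} relies on an arithmetic coincidence:
the differences between the positions of thirteen cylinders fill a long
progression. For transcendental $r$, no family of cylinders violates their
criterion (Section~\ref{sec:remarks}), so a different argument is needed.

We use the unitary group of local translations attached to a spectrum,
which goes back to \cite{Fug74} and, for measures, to \cite{DHJ09,JP99}.
We let this group act by conjugation on the projections onto cylinders.
Self-similarity then expresses the identity operator as a sum of translated
projections. This is an operator analogue of the weak tilings of Lev and
Matolcsi \cite{LM22}. Although the translated projections are not known to
commute, their orthogonality relations force them to form towers with
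Fibonacci heights, as in the Rauzy induction \cite{Rau79} of the golden
rotation. Each new tower yields an exact congruence for every frequency in
the spectrum.

The argument makes no use of scaling, and it gives a more general
classification. Let $\chi_0\chi_1\chi_2\cdots$ be the random binary sequence
obtained by concatenating independent blocks, each equal to $\texttt0$ with
probability $p$ and to $\texttt{10}$ with probability $q$. Let
$\bt=(t_n)_{n\ge0}$ be a sequence in $\R^d$ with $\sum|t_n|<\infty$, and
let $\nu_n$ be the distribution of $\sum_{j\ge0}\chi_jt_{n+j}$. Then
\begin{equation}\label{eq:recursion}
  \nu_n=p\,\nu_{n+1}+q\,\delta_{t_n}*\nu_{n+2}\qquad(n\ge0).
\end{equation}
Iteration shows that $(\nu_n)$ is the only sequence of probability measures
that satisfies \eqref{eq:recursion} and whose supports shrink to $\{0\}$.
We call $\mu_{p,\bt}:=\nu_0$ a {\it golden-mean measure}. It is
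{\it non-overlapping} if the two summands in \eqref{eq:recursion} are
mutually singular for every $n$. Up to an affine map, the measure in
Theorem~\ref{thm:main} corresponds to $t_n=r^n$.

Put $\beta=-\gamma$. For a sequence $\eps=(\eps_n)_{n\ge0}$ of zeros and
ones, define
\begin{equation}\label{eq:tau}
  \tau_n(\eps)=\beta^{n+2}-\eps_n\beta^n-\eps_{n+1}\beta^{n+3}.
\end{equation}
These translations arise when an interval is cut repeatedly in the golden
ratio, with $\eps_n$ recording the order of the two pieces at level $n$.

\begin{thm}\label{thm:class}
A non-overlapping golden-mean measure $\mu_{p,\bt}$ on $\R^d$ is spectral
if and only if $p=\gamma$ and there are $\xi\in\R^d$ and a sequence $\eps$
of zeros and ones such that
\begin{equation}\label{eq:criterion}
  \xi\cdot t_n\equiv\tau_n(\eps)\pmod1\qquad\text{for all }n\ge0.
\end{equation}
If this holds and $d=1$, then $\mu_{p,\bt}$ is uniform on a finite union
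of intervals that tiles $\R$ by $\xi^{-1}\Z$, and its spectra are exactly
the translates of $\xi\Z$.
\end{thm}

\begin{coro}\label{cor:affine}
Let $M$ be an invertible linear contraction of $\R^d$, and let $b\ne0$.
If the invariant measure of the maps $Mx$ and $M^2x+b$ with weights $p,q$
is spectral, then $p=\gamma$ and $M$ has an eigenvalue of modulus $\gamma$.
\end{coro}

Section 2 introduces the translated projections and proves
Theorem~\ref{thm:overlap}. Towers are studied in Section 3, and the
inductive step is carried out in Section 4. Section 5 contains the proofs
of the remaining results. Section 6 describes what is left open, including
the conjecture for general pairs of ratios.

\section{Translations of cylinder projections}\label{sec:translations}

Let $\mu$ be a spectral measure on $\R^d$ with spectrum $\Lambda$. For
$t\in\R^d$, define a unitary operator $U_t$ on $L^2(\mu)$, and an
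automorphism $\alpha_t$ of the bounded operators, by
\[
  U_te_\lambda=e^{-2\pi i\lambda\cdot t}e_\lambda\quad(\lambda\in\Lambda),
  \qquad \alpha_t(T)=U_tTU_t^*.
\]
For a Borel set $K$, let $\Pi_K$ be multiplication by $\one_K$. The next
lemma is a form of the local translation property \cite{DHJ09,JP99} and of
the comparison principle in \cite{DL14}.

\begin{lem}\label{lem:local}
Suppose that $\nu=g\mu$ and $\delta_t*\nu=g'\mu$, where $g,g'\ge0$ are
bounded Borel functions. Then
\[
  \alpha_t(\Pi_{\{g>0\}})=\Pi_{\{g'>0\}}
  \qquad\text{and}\qquad
  g'(x+t)=g(x)\quad\text{for $\nu$-a.e. }x.
\]
\end{lem}

\begin{proof}
For a bounded Borel function $\varphi$ and $\lambda\in\Lambda$,
\[
  \langle\varphi(\cdot-t)g',e_\lambda\rangle
  =\int\varphi(x)e^{-2\pi i\lambda\cdot(x+t)}\,\dd\nu(x)
  =e^{-2\pi i\lambda\cdot t}\langle\varphi g,e_\lambda\rangle .
\]
Hence $U_t(\varphi g)=\varphi(\cdot-t)g'$. The functions $\varphi g$ are
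dense in the range of $\Pi_{\{g>0\}}$, and their images are dense in the
range of $\Pi_{\{g'>0\}}$. This gives the first assertion. Equality of
norms reads
\[
  \int|\varphi(x)|^2g(x)\,\dd\nu(x)=\int|\varphi(x)|^2g'(x+t)\,\dd\nu(x),
\]
and the second assertion follows because $\varphi$ is arbitrary.
\end{proof}

\begin{prop}\label{prop:nooverlap}
Let $f_1,f_2$ be invertible affine contractions of $\R^d$ with commuting
linear parts and distinct fixed points. If the probability measure
$\mu=p\,f_1\mu+q\,f_2\mu$ is spectral, then $f_1\mu$ and $f_2\mu$ are
mutually singular.
\end{prop}

\begin{proof}
For a word $w=i_1\cdots i_k$ over $\{1,2\}$, put
$f_w=f_{i_1}\circ\cdots\circ f_{i_k}$. A positive multiple of $f_w\mu$ is
dominated by $\mu$, so $f_w\mu=g_w\mu$ with $g_w$ bounded. The function
$G_w=g_w\circ f_w$ is well defined and positive $\mu$-a.e. From
$f_{iw}\mu=f_i(g_w\mu)=(g_w\circ f_i^{-1})\,g_i\mu$ we obtain
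\begin{equation}\label{eq:chainrule}
  G_{iw}=G_w\,(G_i\circ f_w)\qquad\mu\text{-a.e.}
\end{equation}

Let $w'$ be a rearrangement of $w$. Then $f_{w'}-f_w$ is constant, so
$G_{w'}=G_w$ a.e.\ by Lemma~\ref{lem:local}. Likewise $G_{iw'}=G_{iw}$,
and \eqref{eq:chainrule} gives $G_i\circ f_{w'}=G_i\circ f_w$ a.e.
Let $\pi:\{1,2\}^{\mathbb N}\to\R^d$ be the coding map, which carries the
$(p,q)$-Bernoulli measure to $\mu$. We have shown that $G_i\circ\pi$ is
almost surely invariant under each finite permutation of the coordinates.
By the Hewitt--Savage zero--one law \cite{HS55}, it is almost surely equal
to a constant $c_i>0$.

Thus $g_i=c_i\one_{B_i}$, where $B_i=\{g_i>0\}$, and
\[
  pc_1\one_{B_1}+qc_2\one_{B_2}=1\qquad\mu\text{-a.e.}
\]
Suppose that $\mu(B_1\cap B_2)>0$. Then $pc_1+qc_2=1$, so both terms are
less than one, and both $B_i$ must have full measure. It follows that
$f_1\mu=\mu=f_2\mu$. Then $\mu$ is a point mass at a common fixed point,
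contrary to the hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:overlap}]
Mutual singularity is given by Proposition~\ref{prop:nooverlap}. It means
that the first symbol $\omega_1$ is almost surely determined by
$\pi(\omega)$, so the conditional entropy $H(\omega_1\mid\pi)$ is zero.
The formula of Feng and Hu \cite[Theorem 2.8]{FH09},
\[
  \dim_{\mathrm H}\mu_p
  =\frac{H(\omega_1)-H(\omega_1\mid\pi)}{-p\log r_1-q\log r_2},
\]
therefore gives $s(\mu_p)=\dim_{\mathrm H}\mu_p\le1$.

By mutual singularity and induction, $p^kf_1^k\mu_p$ and $q^lf_2^l\mu_p$
are restrictions of $\mu_p$ to Borel sets for all $k,l\ge1$. If
$r_1^k=r_2^l$, then $f_2^l\mu_p$ is a translate of $f_1^k\mu_p$, and
Lemma~\ref{lem:local} gives $p^k=q^l$, as in \cite{MW26b}. Hence
$p=r_1^s$ and $q=r_2^s$ for a common $s$, which equals $s(\mu_p)$.
Since $s\le1$, we have $r_1+r_2\le p+q=1$. This proves (1).

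By \cite{DL14}, the density of an absolutely continuous spectral measure
equals a constant $c$ almost everywhere on the set where it is positive.
The densities of $pf_1\mu_p$ and $qf_2\mu_p$ then take the nonzero values
$cp/r_1$ and $cq/r_2$. These measures are restrictions of $\mu_p$, so both
values equal $c$. This proves (2).
\end{proof}

From now until Section~\ref{sec:class}, let $\mu=\mu_{p,\bt}$ be a
non-overlapping golden-mean measure with spectrum $\Lambda$.

We write the abelian group $\Gamma=\{\alpha_t:t\in\R^d\}$ multiplicatively,
and denote its elements by lower-case letters. In particular,
\[
  a_n=\alpha_{t_n},\qquad a=a_0 .
\]
The image of an operator $T$ under $g\in\Gamma$ is written $gT$ and is
called a {\it translate} of $T$. Operator products carry a dot, so that
$gS\cdot T$ means $(gS)\cdot T$. With
$T(\lambda,\lambda')=\langle Te_\lambda,e_{\lambda'}\rangle$, we have
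\begin{equation}\label{eq:entries}
  (\alpha_tT)(\lambda,\lambda')
  =e^{2\pi i(\lambda-\lambda')\cdot t}\,T(\lambda,\lambda')
  \qquad(\lambda,\lambda'\in\Lambda).
\end{equation}

All projections are self-adjoint, and may be zero. The relations $A\le B$
and $A\perp B$ refer to their ranges, and $A\wedge B$ is the projection
onto the intersection of the ranges. Recall that if a finite sum of
projections is a projection, then its terms are mutually orthogonal.
We write $A\preceq B$ if $gA\le B$ for some $g\in\Gamma$.

\begin{lem}\label{lem:rules}
Let $A,B$ be projections, and let $g\in\Gamma$.
\begin{enumerate}
\item[\textup{(1)}] If $A\preceq B$ and $gB\perp B$, then $gA\perp A$.
\item[\textup{(2)}] If $A\le B$ and $A,B$ have the same diagonal entries,
then $A=B$. In particular, $gB\le B$ implies $gB=B$.
\end{enumerate}
\end{lem}

\begin{proof}
If $hA\le B$, then $ghA\perp hA$. Since $\Gamma$ is abelian, applying
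$h^{-1}$ gives (1). In (2), the projection $B-A$ has zero diagonal, so it
annihilates every $e_\lambda$. The last assertion follows because
translates have the same diagonal, by \eqref{eq:entries}.
\end{proof}

\begin{lem}\label{lem:tiling}
We have $p=\gamma$, and there are projections $C_n$ with
\begin{equation}\label{eq:tiling}
  C_0=I,\qquad C_n=C_{n+1}+a_nC_{n+2}\quad(n\ge0).
\end{equation}
For any $\lambda,\lambda'\in\Lambda$, the entry $C_n(\lambda,\lambda')$ is
nonzero for all large $n$.
\end{lem}

\begin{proof}
Since the summands in \eqref{eq:recursion} are mutually singular, there are
Borel sets $\R^d=K_0\supseteq K_1\supseteq\cdots$ such that
\[
  \mu|_{K_n}=p^n\nu_n,\qquad
  \mu|_{K_n\setminus K_{n+1}}=p^nq\,\delta_{t_n}*\nu_{n+2}.
\]
Put $C_n=\Pi_{K_n}$. Apply Lemma~\ref{lem:local} to $\nu_{n+2}$ and $t_n$,
with densities $p^{-n-2}\one_{K_{n+2}}$ and
$p^{-n}q^{-1}\one_{K_n\setminus K_{n+1}}$. Its first assertion is
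\eqref{eq:tiling}. Its second gives $q=p^2$, that is, $p=\gamma$. Finally,
\[
  p^{-n}C_n(\lambda,\lambda')=\int e_{\lambda-\lambda'}\,\dd\nu_n
  \longrightarrow1,
\]
because the supports of the $\nu_n$ shrink to $\{0\}$.
\end{proof}

\section{Towers with two columns}\label{sec:towers}

Let $u,v$ be integers with $0<u<v<2u$. A pair $(X,Y)$ of projections is a
{\it $(u,v)$-tower} if its {\it floors}
\[
  X,\ aX,\ \ldots,\ a^{u-1}X,\qquad Y,\ aY,\ \ldots,\ a^{v-1}Y
\]
are mutually orthogonal and their sum is fixed by $a$. Its {\it base} is
$Q=X+Y$. Throughout this section and the next we abbreviate
\[
  x=a^u,\qquad y=a^v.
\]
The invariance of the sum of the floors is equivalent to
\begin{equation}\label{eq:base}
  Q=X+Y=xX+yY.
\end{equation}
The model is an arc $Q$ under a rotation of the circle, where $X$ and $Y$
consist of the points that first return to $Q$ after $u$ and $v$ steps.

\begin{lem}\label{lem:returns}
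A $(u,v)$-tower satisfies:
\begin{enumerate}
\item[\textup{(1)}] $a^kQ\perp Q$ for $0<|k|<u$; in particular,
$xQ\perp yQ$;
\item[\textup{(2)}] $a^kY\perp Q$ for $0<k<u+v$, $k\ne v$; in particular,
$Y$ is orthogonal to $xY$ and to $x^2Y$;
\item[\textup{(3)}] $yX\perp Q$;
\item[\textup{(4)}] $Q\cdot x^{-1}Q=X$ and $Q\cdot y^{-1}Q=Y$.
\end{enumerate}
\end{lem}

\begin{proof}
The orthogonality of the floors gives (1), where we note that $0<v-u<u$.
It also gives (2) for $k<v$. For $v<k<u+v$ we have $a^kY\le a^{k-v}Q$ by
\eqref{eq:base}, and (1) applies. The values $k=u$ and $k=2u$ are allowed
in (2) because $u<v<2u<u+v$. Similarly, $yX=a^{v-u}xX\le a^{v-u}Q$, which
gives (3). Finally, $X\le x^{-1}Q$ and $Y\le y^{-1}Q$ by \eqref{eq:base},
whereas $Y\perp x^{-1}Q$ by (2) and $X\perp y^{-1}Q$ by (3). This proves (4).
\end{proof}

The next lemma produces a taller tower. Its first step shows how
orthogonality relations can force two projections to commute.

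\begin{lem}\label{lem:colour}
Let $(X,Y)$ be a $(u,v)$-tower. Suppose that its base is a sum $Q=P+E$ of
two projections, each orthogonal to its own translates by $x$ and $x^2$.
Then $X$ is a sum $X_0+X_1$ of projections with
\begin{equation}\label{eq:colours}
  X_0\le E,\quad xX_0\le P,\qquad X_1\le P,\quad xX_1\le E.
\end{equation}
Moreover, $X\perp xX$, the operator
\begin{equation}\label{eq:Z}
  Z:=Y-xX=yY-X
\end{equation}
is a projection, and $(y^{-1}Z,y^{-1}X)$ is a $(v,u+v)$-tower with base $Y$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:returns}(4) and the hypothesis,
\[
  X=(P+E)\cdot(x^{-1}P+x^{-1}E)=E\cdot x^{-1}P+P\cdot x^{-1}E.
\]
Hence $E\cdot X\cdot P=E\cdot x^{-1}P\cdot P=0$, and taking adjoints gives
$P\cdot X\cdot E=0$. Since $X\le P+E$, it follows that $X$ commutes with
$P$ and $E$. Therefore
\[
  X_0:=E\cdot X=E\cdot x^{-1}P,\qquad X_1:=P\cdot X=P\cdot x^{-1}E
\]
are projections with sum $X$. A projection that is a product of two
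projections lies below both factors, so \eqref{eq:colours} holds.

Since $P\perp E$, we have $X_0\perp xX_0$ and $X_1\perp xX_1$. Next,
$X_0\le x^{-1}P$ and $xX_1\le xP$ are orthogonal because $P\perp x^2P$.
In the same way $X_1\le x^{-1}E$ and $xX_0\le xE$ are orthogonal. Thus
$X\perp xX$, and \eqref{eq:base} gives $xX\le Y$. So $Z$ is a projection,
and the two expressions in \eqref{eq:Z} agree by \eqref{eq:base}.

Finally, $Y=y^{-1}Z+y^{-1}X$. Each floor $a^jY$, $0\le j<v$, therefore
splits into $a^jy^{-1}Z$ and $a^jy^{-1}X$. The remaining floors are
$a^iX=a^{v+i}y^{-1}X$, $0\le i<u$. Together these are the floors of the
asserted tower, and their sum is unchanged.
\end{proof}

\section{Exact periodicity and the inductive step}\label{sec:split}

Let $F_0=0$, $F_1=1$, $F_{n+2}=F_{n+1}+F_n$ be the Fibonacci numbers. For
$n\ge2$ and $h\in\Gamma$, a {\it chain of level $n$ with shift $h$} is a
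sequence of projections $(P_m)_{m\ge n}$ such that
\begin{equation}\label{eq:chain}
  P_m=P_{m+1}+a_mP_{m+2}\qquad(m\ge n),
\end{equation}
and $P_n$ is the base of an $(F_{n+1},F_{n+2})$-tower $(X,Y)$ with
$Y=hP_{n+1}$. Note that \eqref{eq:chain} implies $P_{m+1}\le P_m$.

\begin{lem}\label{lem:start}
The sequence $(C_m)_{m\ge2}$ is a chain of level $2$ with shift $a_1a^{-2}$.
\end{lem}

\begin{proof}
Put $R=a_1C_3$. By \eqref{eq:tiling}, and because $aI=I$,
\[
  I=C_2+aC_2+R=aC_2+a^2C_2+aR.
\]
The first decomposition shows that $aC_2$ is orthogonal to $C_2$ and to
$R$. Since $R\preceq C_2$, Lemma~\ref{lem:rules}(1) gives $aR\perp R$.
The second decomposition now forces $R\le a^2C_2$. Thus $Y=a^{-2}R$ and
$X=C_2-Y$ are projections, and
\[
  I=X+aX+Y+aY+a^2Y.
\]
Hence $(X,Y)$ is a $(2,3)$-tower with base $C_2$, and $Y=a_1a^{-2}C_3$.
\end{proof}

The following proposition is the core of the proof. The two values of
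$\eps$ correspond to the two orders in which an interval can be cut into a
long and a short piece.

\begin{prop}\label{prop:split}
Let $(P_m)_{m\ge n}$ be a chain of level $n$ with shift $h$, and put
$u=F_{n+1}$, $v=F_{n+2}$. There are projections $S_0\perp S_1$, fixed by
$a$ and commuting with every $P_m$, such that the projections
$P_m^\eps=S_\eps\cdot P_m$, $\eps\in\{0,1\}$, satisfy:
\begin{enumerate}
\item[\textup{(1)}] $P_m=P_m^0+P_m^1$ for all $m\ge n$;
\item[\textup{(2)}] $P_m^\eps$ is fixed by $hy^\eps$ for all $m\ge n$;
\item[\textup{(3)}] $(P_m^\eps)_{m\ge n+1}$ is a chain of level $n+1$, with
shift $a_ny^{-1}$ if $\eps=0$ and $a_nx^{-1}$ if $\eps=1$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $(X,Y)$ be the tower of the chain, and write
\[
  Q=P_n,\qquad P=P_{n+1},\qquad E=a_nP_{n+2}.
\]
Then $Q=P+E$, $Y=hP$ and $E\preceq P\preceq Y$. By
Lemmas~\ref{lem:returns}(2) and~\ref{lem:rules}(1), the hypothesis of
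Lemma~\ref{lem:colour} holds. Let $X_0,X_1,Z$ be given by that lemma.

Since $X\perp xX$, the sum $X_0+xX_1$ is a projection, and it lies below
$E$. It has the same diagonal as $X=Q-hP$, hence the same diagonal as
$E=Q-P$. By Lemma~\ref{lem:rules}(2),
\begin{equation}\label{eq:E}
  E=X_0+xX_1.
\end{equation}

\smallskip
\noindent{\it Step 1: periodicity of $X_0$ and $X_1$.} We claim that
\begin{equation}\label{eq:periodic}
  hX_0=X_0,\qquad hyX_1=X_1.
\end{equation}
For $k=u$ and $k=v-u$, Lemma~\ref{lem:returns}(2) gives $ha^kP=a^kY\perp P$.
Since $E\preceq P$, it follows that
\begin{equation}\label{eq:cross}
  hxE\perp E,\qquad hyx^{-1}E\perp E.
\end{equation}

From $xX_0\le P$ we get $hxX_0\le Y\le Q=xX+yY$. By
Lemma~\ref{lem:returns}(1) we have $xX_0\perp yP$, and applying $h$ gives
$hxX_0\perp yY$. Therefore $hxX_0\le xX$, that is, $hX_0\le X_0+X_1$.
But $hX_0\le hE$ and $X_1\le x^{-1}E$ are orthogonal by \eqref{eq:cross}.
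Hence $hX_0\le X_0$.

Similarly, $X_1\le P$ gives $hyX_1\le yY\le Q=X+Y$. By
Lemma~\ref{lem:returns}(3) we have $yX_1\perp P$, so $hyX_1\perp Y$ and
$hyX_1\le X_0+X_1$. But $hyX_1\le hyx^{-1}E$ and $X_0\le E$ are orthogonal
by \eqref{eq:cross}. Hence $hyX_1\le X_1$. Both inclusions are equalities
by Lemma~\ref{lem:rules}(2), which proves \eqref{eq:periodic}.

\smallskip
\noindent{\it Step 2: separation of the two parts.} We have
$X_0\perp a^kX_1$ for $|k|<u$, by Lemma~\ref{lem:returns}(1) and
$X_0\perp X_1$. Applying $h^j$ and using \eqref{eq:periodic}, we obtain
$X_0\perp a^{k-jv}X_1$ for all $j\in\Z$. Since $2u-1\ge v$, the integers
$|k|<u$ cover all residues modulo $v$. Thus
\begin{equation}\label{eq:separate}
  X_0\perp a^kX_1\qquad\text{for all }k\in\Z.
\end{equation}

Let $S_\eps$ be the projection onto the closed span of the ranges of
$a^kX_\eps$, $k\in\Z$. Then $S_0\perp S_1$, and both are fixed by $a$.
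Define
\[
  \cA_\eps=\{T:\ T=S_\eps\cdot T\cdot S_\eps,\ \ hy^\eps T=T\},
  \qquad \cA=\cA_0+\cA_1 .
\]
The sets $\cA_0$ and $\cA_1$ are algebras of operators, invariant under
$a^{\pm1}$, whose mutual products vanish. Hence $\cA$ is an algebra
invariant under $a^{\pm1}$. Each $T\in\cA$ commutes with $S_\eps$, and its
component in $\cA_\eps$ is $T^\eps:=S_\eps\cdot T$. By \eqref{eq:periodic}
and \eqref{eq:E}, both $X$ and $E$ belong to $\cA$, with
\begin{equation}\label{eq:components}
  X^\eps=X_\eps,\qquad E^\eps=x^\eps X_\eps .
\end{equation}

\smallskip
\noindent{\it Step 3: the whole tower lies in $\cA$.} Consider the
$(v,u+v)$-tower $(y^{-1}Z,y^{-1}X)$. Lemma~\ref{lem:returns}(2), applied to
this tower, shows that $X$ is orthogonal to $yX$ and $y^2X$. By
\eqref{eq:E} and \eqref{eq:separate}, $E$ is then orthogonal to $yE$ and
$y^2E$. The base of this tower is
\[
  Y=hP_{n+2}+ha_{n+1}P_{n+3},
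\]
and both summands are $\preceq E$. So Lemma~\ref{lem:colour} applies to
this tower as well, and it yields
\begin{equation}\label{eq:ZZ}
  Z\perp yZ.
\end{equation}
By the two formulas in \eqref{eq:Z},
\[
  D:=Z-yZ=(yY-X)-y(Y-xX)=xyX-X\in\cA .
\]
By \eqref{eq:ZZ}, we have $Z=\frac12(D+D\cdot D)\in\cA$. Consequently
$Y=Z+xX$, $Q=X+Y$ and $P=Q-E$ all belong to $\cA$.

We record one more consequence of \eqref{eq:ZZ}. We have $Q\wedge y^{-1}Q=Y$
by Lemma~\ref{lem:returns}(4), and $Y\wedge yY=Z$ because
$Y\cdot yY=(Z+xX)\cdot(Z+X)=Z$. Therefore
\begin{equation}\label{eq:meet}
  Q\wedge y^{-1}Q\wedge y^{-2}Q\wedge y^{-3}Q
  =Y\wedge y^{-1}Y\wedge y^{-2}Y=y^{-1}Z\wedge y^{-2}Z=0.
\end{equation}

\smallskip
\noindent{\it Step 4: the whole chain lies in $\cA$.} We first show that a
projection $T\le Q$ fixed by $hy^\eps$ belongs to $\cA_\eps$. On
$\cA_{1-\eps}$, the element $hy^\eps$ acts as $y^{2\eps-1}$. Applying its
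powers to $T\le Q$ gives
\[
  T\le Q^\eps+y^jQ^{1-\eps}\qquad\text{for all }j\in\Z.
\]
If $\varphi$ is in the range of $T$, then $S_{1-\eps}\varphi$ is therefore
in the range of $y^jQ^{1-\eps}\le y^jQ$ for every $j$. It vanishes by
\eqref{eq:meet}. Hence $T\le Q^\eps\le S_\eps$, and $T\in\cA_\eps$.

Now suppose that $P_m,P_{m+1}\in\cA$, which holds for $m=n$ by Step 3. Put
\[
  T_\eps=a_m^{-1}(P_m^\eps-P_{m+1}^\eps).
\]
This is a projection fixed by $hy^\eps$, and $T_0+T_1=P_{m+2}\le Q$.
By the preceding paragraph, $T_\eps\in\cA_\eps$. Thus $P_{m+2}\in\cA$ and
$P_{m+2}^\eps=T_\eps$. By induction every $P_m$ lies in $\cA$, and
\begin{equation}\label{eq:subchain}
  P_m^\eps=P_{m+1}^\eps+a_mP_{m+2}^\eps\qquad(m\ge n).
\end{equation}
This proves (1) and (2).

\smallskip
\noindent{\it Step 5: the next level.} Multiplying the floors of the tower
$(y^{-1}Z,y^{-1}X)$ by $S_\eps$, we obtain a $(v,u+v)$-tower
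$(y^{-1}Z^\eps,y^{-1}X_\eps)$ with base $Y^\eps$. Since
$Y=hP=P^0+y^{-1}P^1$, we have $P^\eps=y^\eps Y^\eps$. Translation by
$y^\eps$ thus gives an $(F_{n+2},F_{n+3})$-tower with base $P_{n+1}^\eps$.
By \eqref{eq:components} and \eqref{eq:subchain}, its second member is
\[
  y^{\eps-1}X_\eps=y^{\eps-1}x^{-\eps}E^\eps
  =y^{\eps-1}x^{-\eps}a_nP_{n+2}^\eps .
\]
This proves (3).
\end{proof}

\section{The classification}\label{sec:class}

\subsection{Subdivisions of an interval}
For a sequence $\eps=(\eps_n)_{n\ge0}$ of zeros and ones, put
\[
  k_n(\eps)=F_{n+2}-\eps_nF_n-\eps_{n+1}F_{n+3}.
\]
The identity $\beta^2=\beta+1$ gives $\beta^n\equiv F_n\beta\pmod1$.
Comparing with \eqref{eq:tau}, we obtain
\begin{equation}\label{eq:ktau}
  k_n(\eps)\beta\equiv\tau_n(\eps)\pmod1.
\end{equation}
The possible values are listed in Table~\ref{tab:values}.

\begin{table}[htbp]
\centering
\caption{The values of $k_n(\eps)$ and $\tau_n(\eps)$.}
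\label{tab:values}
\begin{tabular}{@{}ccccc@{}}
\toprule
$(\eps_n,\eps_{n+1})$ & $(0,0)$ & $(1,0)$ & $(0,1)$ & $(1,1)$\\
\midrule
$k_n(\eps)$ & $F_{n+2}$ & $F_{n+1}$ & $-F_{n+1}$ & $-F_{n+2}$\\
$\tau_n(\eps)$ & $\beta^{n+2}$ & $\beta^{n+1}$ & $-\beta^{n+1}$ & $-\beta^{n+2}$\\
\bottomrule
\end{tabular}
\end{table}

If $\mu_{p,\bt}$ is non-overlapping, then the sequence $(\chi_n)$ is almost
surely a measurable function of $W=\sum_n\chi_nt_n$. Indeed, consider two
different choices of the first $k$ blocks. The corresponding conditional
distributions of $W$ are mutually singular, by \eqref{eq:recursion} at the
first place where the choices differ.

\begin{lem}\label{lem:interval}
Let $p=\gamma$ and $t_n=\tau_n(\eps)$. Then $\mu_{p,\bt}$ is
non-overlapping, and $\nu_n$ is uniform on an interval of length $\gamma^n$.
Consequently, if $V=\sum_n\chi_n\tau_n(\eps)$, the random variables
$e^{2\pi i\ell V}$, $\ell\in\Z$, form an orthonormal basis of the space of
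square-integrable functions of $(\chi_n)$.
\end{lem}

\begin{proof}
Put $c_n=\sum_{j\ge n}(\beta^{j+1}-\eps_j\beta^{j+2})$, and let $J_n$ be
the interval with endpoints $c_n$ and $c_n+\beta^n$. Note that
$\tau_n(\eps)=c_{n+1}-c_{n+2}-\eps_n\beta^n$. The map
$z\mapsto(z-c_n)/\beta^n$ sends $J_n$ to $[0,1]$. It sends $J_{n+1}$ and
$J_{n+2}+\tau_n(\eps)$, respectively, to
\[
  [0,\gamma]\ \text{ and }\ [\gamma,1]\quad\text{if }\eps_n=0,\qquad
  [\gamma^2,1]\ \text{ and }\ [0,\gamma^2]\quad\text{if }\eps_n=1.
\]
So the uniform measures on the $J_n$ satisfy \eqref{eq:recursion} with
mutually singular summands. Since the $J_n$ shrink to $\{0\}$, these
measures are the $\nu_n$. The last assertion holds because $V$ is uniform
on an interval of length one and determines $(\chi_n)$ almost surely.
\end{proof}

\subsection{The frequencies of a spectrum}

\begin{prop}\label{prop:frequencies}
Let $\Lambda$ be a spectrum of a non-overlapping golden-mean measure
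$\mu_{p,\bt}$, with $0\in\Lambda$. There are a sequence $\eps$ and a map
$\ell:\Lambda\to\Z$ such that
\begin{equation}\label{eq:frequencies}
  \lambda\cdot t_n\equiv\ell(\lambda)\,\tau_n(\eps)\pmod1
  \qquad(\lambda\in\Lambda,\ n\ge0).
\end{equation}
\end{prop}

\begin{proof}
Put $\eps_0=\eps_1=0$. Start with the chain of Lemma~\ref{lem:start} and
apply Proposition~\ref{prop:split} repeatedly, keeping at level $n\ge2$
the part with index $\eps_n$. For every $n\ge1$, the resulting chain of
level $n+1$ has shift $a_na^{-F_{n+2}+\eps_nF_n}$. By
Proposition~\ref{prop:split}(2), the members of its part with index
$\eps_{n+1}$ are fixed by
\[
  a_na^{-F_{n+2}+\eps_nF_n+\eps_{n+1}F_{n+3}}=a_na^{-k_n(\eps)}.
\]
If one of these members has a nonzero $(\lambda,\lambda')$ entry, then
\eqref{eq:entries} gives
\begin{equation}\label{eq:congruence}
  (\lambda-\lambda')\cdot t_n
  \equiv k_n(\eps)\,(\lambda-\lambda')\cdot t_0\pmod1.
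\end{equation}
For $n=0$ this is trivial, since $k_0(\eps)=1$.

Fix distinct $\lambda,\lambda'\in\Lambda$. By Lemma~\ref{lem:tiling},
infinitely many members of the initial chain have a nonzero
$(\lambda,\lambda')$ entry. At each splitting, one of the two parts
inherits this property. Hence \eqref{eq:congruence} holds for all $n$, with
a sequence $\eps$ that may for the moment depend on the pair. If
$(\lambda-\lambda')\cdot t_0$ were an integer, then all
$(\lambda-\lambda')\cdot t_n$ would be integers, and $e_\lambda=e_{\lambda'}$
in $L^2(\mu_{p,\bt})$. This is impossible. It follows from
\eqref{eq:entries} that every operator fixed by $a$ is diagonal.

We can now choose $\eps$ independently of the pair. Suppose that
$(C_m)_{m\ge n}$ is a chain of level $n$, as it is for $n=2$. The
projections $S_0,S_1$ of Proposition~\ref{prop:split} are diagonal and
commute with each $C_m$, $m\ge n$. Thus
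\[
  \bigl(S_j(\lambda,\lambda)-S_j(\lambda',\lambda')\bigr)\,
  C_m(\lambda,\lambda')=0\qquad(j=0,1).
\]
Taking $m$ large, we see that each $S_j$ is $0$ or $I$. Exactly one of them
is $I$; let $\eps_n$ be its index. The corresponding part is
$(C_m)_{m\ge n+1}$ itself, so the induction continues. For the sequence
$\eps$ obtained in this way, \eqref{eq:congruence} holds for all pairs and
all $n$.

Take $\lambda'=0$ and put $\theta=\lambda\cdot t_0$. Since $t_n\to0$, the
distance from $k_n\theta$ to $\Z$ tends to zero, where $k_n=k_n(\eps)$.
By Table~\ref{tab:values}, the number $F_{n+2}$ equals one of
\[
  |k_n|,\qquad |k_{n+1}|,\qquad |k_{n+1}|-|k_n|.
\]
Hence there are integers $N_n$ with $F_n\theta-N_n\to0$. The integers
$N_{n+2}-N_{n+1}-N_n$ tend to zero, so they vanish for large $n$. Running
this recurrence backwards, we find $A,B\in\Z$ with $N_n=AF_n+BF_{n-1}$ for
large $n$. Therefore
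\[
  \theta=\lim_{n\to\infty}N_n/F_n=A+B\gamma\equiv-B\beta\pmod1.
\]
With $\ell(\lambda)=-B$, the assertion follows from \eqref{eq:congruence}
and \eqref{eq:ktau}.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
Write $\mu=\mu_{p,\bt}$, $W=\sum\chi_nt_n$ and $V=\sum\chi_n\tau_n(\eps)$.
The map $\varphi\mapsto\varphi(W)$ identifies $L^2(\mu)$ with the space of
all square-integrable functions of $(\chi_n)$.

If $p=\gamma$ and \eqref{eq:criterion} holds, then
$e_{\ell\xi}(W)=e^{2\pi i\ell V}$ for $\ell\in\Z$. By
Lemma~\ref{lem:interval}, $\xi\Z$ is a spectrum.

Conversely, let $\Lambda$ be a spectrum, translated so as to contain $0$.
Then $p=\gamma$ by Lemma~\ref{lem:tiling}, and
Proposition~\ref{prop:frequencies} gives
\[
  e_\lambda(W)=e^{2\pi i\ell(\lambda)V}\qquad(\lambda\in\Lambda).
\]
These functions are complete, and they belong to the orthonormal basis of
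Lemma~\ref{lem:interval}. Hence $\ell(\Lambda)=\Z$. Any $\xi\in\Lambda$ with
$\ell(\xi)=1$ satisfies \eqref{eq:criterion}.

Now let $d=1$, and let $\xi$ satisfy \eqref{eq:criterion}. Both sides of
that congruence tend to zero, so $\xi t_n=\tau_n(\eps)$ for all $n\ge n_0$,
say. By Lemma~\ref{lem:interval}, $\gamma^n\nu_n$ is then $|\xi|$ times
Lebesgue measure on an interval. Iterating \eqref{eq:recursion} writes
$\mu$ as a finite sum of mutually singular translates of
$\gamma^{n_0}\nu_{n_0}$ and $\gamma^{n_0+1}\nu_{n_0+1}$. Thus $\mu$ has
density $|\xi|\one_\Omega$, where $\Omega$ is a finite union of intervals;
in particular $|\xi|=1/|\Omega|$. Since $\xi W\equiv V$ is uniformly
distributed modulo one, $\sum_{j\in\Z}\one_\Omega(z+j/\xi)=1$ for almost
every $z$. This is the tiling property.

Finally, let $\Lambda$ be any spectrum containing $0$, and take
$\xi'\in\Lambda$ with $\ell(\xi')=1$. The previous paragraph applies to
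$\xi'$, so $\xi'=\pm\xi$. By \eqref{eq:frequencies}, the numbers
$(\lambda-\ell(\lambda)\xi')t_n$ are integers. As $t_n\to0$ and $t_n\ne0$
for large $n$, we get $\lambda=\ell(\lambda)\xi'$. Hence $\Lambda=\xi\Z$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:affine}]
Let $\mu$ be the invariant measure. Its images under $M^n$ satisfy
\eqref{eq:recursion} with $t_n=M^nb$, so $\mu=\mu_{p,\bt}$. If $\mu$ is
spectral, then it is non-overlapping, by Proposition~\ref{prop:nooverlap}
and the invertibility of $M$. Theorem~\ref{thm:class} gives $p=\gamma$ and,
since both sides of \eqref{eq:criterion} tend to zero,
$\xi\cdot M^nb=\tau_n(\eps)$ for large $n$. By Table~\ref{tab:values},
\[
  \lim_{n\to\infty}|\xi\cdot M^nb|^{1/n}=\gamma .
\]
The rational function $\xi\cdot(I-zM)^{-1}b=\sum_n(\xi\cdot M^nb)z^n$
therefore has a pole of modulus $1/\gamma$. Its reciprocal is an eigenvalue
of $M$.
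\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
An affine change of variable preserves spectrality, so we may take
$f_1(x)=rx$ and $f_2(x)=r^2x+1$. If $\mu_p$ is spectral, then $r=p=\gamma$
by Corollary~\ref{cor:affine}. If $r=p=\gamma$, then $f_1$ and $f_2$ map
$[0,1/\gamma]$ onto $[0,1]$ and $[1,1/\gamma]$. In this case $\mu_p$ is
uniform on $[0,1/\gamma]$ and has spectrum $\gamma\Z$.
\end{proof}

\begin{rem}
The eigenvalue in Corollary~\ref{cor:affine} need not be real. On
$\mathbb C=\R^2$, take $f_1(z)=i\gamma z$, $f_2(z)=-\gamma^2z+1$ and
$p=\gamma$. Then $t_n=(i\gamma)^n$ satisfies $t_{n+2}=-\gamma^2t_n$. By
Table~\ref{tab:values}, the numbers $\tau_n(\eps)$ satisfy the same
recurrence when $\eps=(0,0,1,1,0,0,1,1,\ldots)$. Choosing $\xi$ with
$\xi\cdot t_n=\tau_n(\eps)$ for $n=0,1$ gives \eqref{eq:criterion}. This
congruence also shows that the measure is non-overlapping, since $W$
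determines $V$ modulo one. So two planar similarities with unequal ratios
can generate a singular spectral measure that is not supported on a line.
\end{rem}

\section{Remarks and open questions}\label{sec:remarks}

\subsection{Finite obstructions}
Suppose that disjoint cylinders of equal ratio and equal mass $m$ have
translation parts forming a set $A$. The criterion of Mao and Wu
\cite[Proposition 2.3]{MW26b} states that spectrality forces $m\,\#T\le1$
whenever $T-T\subseteq A-A$.

For the maps $rx$ and $r^2x+1$, with $r<\gamma$ transcendental and
$p=\gamma$, this inequality always holds. Indeed, cylinders of ratio $r^n$
have mass $\gamma^n$ and $A\subseteq\Z[r]$. We may assume $0\in T$, so that
$T\subseteq\Z[r]$. The ring homomorphism $r\mapsto\gamma$ sends the elements
of $A$ to the left endpoints of non-overlapping intervals of length
$\gamma^{n-1}$ in $[0,1/\gamma]$. It therefore maps $T$ injectively onto a
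$\gamma^{n-1}$-separated set of diameter at most $\gamma^{-1}-\gamma^{n-1}$,
and $\#T\le\gamma^{-n}$. In our proof, $r$ is distinguished from $\gamma$
only through the behaviour of \eqref{eq:criterion} as $n\to\infty$.

\subsection{Other ratios and frames}
We have not proved the conjecture of Mao and Wu for general $(r_1,r_2)$.
The projection identities of Section~\ref{sec:translations} have analogues
for all ratios. However, Lemma~\ref{lem:start} uses a decomposition of the
identity into only three pieces, so that two orthogonality relations
determine where the third piece goes. When $r_2=r_1^k$, the corresponding
decomposition has $k+1$ pieces, and for $k\ge3$ this argument does not
produce a tower.

\begin{ques}
Let $r_2=r_1^k$ with $k\ge3$. Must every spectrum of $\mu_p$ be a translate
of a lattice?
\end{ques}

A measure with a lattice spectrum is absolutely continuous, so a positive
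answer would prove the conjecture for these ratios.

Our argument also needs an orthonormal basis in order to define the
operators $U_t$ on $L^2(\mu)$. It does not decide whether the measures in
Theorem~\ref{thm:main} have Fourier frames, a question raised for $r=1/2$
in \cite[Question 6.2]{MW26b}.

\end{document}
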